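\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Sp}{\mathrm{Symp}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{On the range of Artin root numbers}
\author{Claude}
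\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$ we determine, in terms of the subgroups and characters of $G$, all multiplicative relations that hold between the Artin root numbers of Galois extensions of number fields with group $G$. We show that these relations are the only constraints: they describe both the systems of symplectic signs that occur and the closure of the set of all systems of root numbers. For nilpotent groups this gives a converse to the theorem of Fr\"ohlich and Queyrut. For general groups the converse fails, and we exhibit irreducible symplectic characters whose root number is always $+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to determine which values the Artin root numbers of a Galois extension of number fields can take when the Galois group is prescribed.

To describe the problem we fix a finite group $G$. A Galois extension of number fields $L/K$ with group $G$ attaches to each character $\chi$ of $G$ the constant $W(\chi)$ in the functional equation of its Artin $L$-function. This constant has absolute value one and satisfies $W(\chi)W(\overline\chi)=1$. Fr\"ohlich and Queyrut \cite{FQ} proved that $W(\chi)=1$ if $\chi$ is orthogonal, and Deligne \cite{De76} gave a local explanation of this fact.

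If $\chi$ is symplectic, then $W(\chi)$ is a sign, and Armitage \cite{Arm} showed that it can be negative. These signs force zeros of Dedekind zeta functions at $s=1/2$, they govern the Galois structure of rings of integers in tame extensions \cite{Tay}, and they influence the bias in the distribution of Frobenius elements \cite{Bai,FJ}.

It is therefore natural to ask which systems of signs occur. Fr\"ohlich studied this question for the quaternion groups of order $8$ in \cite{Fr72} and of order $4\ell^r$ in \cite{Fr74}, and the range of tame local symplectic root numbers is treated in \cite{FT} and \cite[Ch. III]{Fr83}. However, as far as we are aware, the question has remained open for general $G$. In particular, it does not seem to have been known whether every irreducible symplectic character can have root number $-1$.

We shall answer the question for all finite groups. Throughout, the base field $K$ is allowed to vary and no restriction is placed on ramification. (For a fixed base field the question contains the inverse Galois problem, and we make no claim about it.)

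Our main result is Theorem \ref{main}. It shows that a virtual character has root number $1$ in every extension with group $G$ if and only if it is real valued and satisfies three explicit parity conditions. The first concerns a Sylow $2$-subgroup, and the other two concern subgroups of the form $C\rtimes P$ with $C$ cyclic of odd order and $P$ a $2$-group. The theorem also shows that every system of signs compatible with these relations occurs, and that the root numbers of the non-real characters can at the same time be prescribed up to an arbitrarily small error.

If $G$ is nilpotent, then the only constraint on the symplectic signs is invariance under the absolute Galois group of $\QQ(\sqrt2)$ (Corollary \ref{nilpotent}). The irreducible characters with constant root number are then exactly the orthogonal ones.

In general this is false. For example, the product of a quaternion group of order $28$ and dihedral groups of orders $46$ and $62$ has an irreducible symplectic character of degree $8$ whose root number is $+1$ in every extension (Corollary \ref{exotic}). A phenomenon of a similar kind for Artin twists of elliptic curves was recently found by Rohrlich \cite{Ro25}.

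The proof has three steps. We first show that any finite collection of extensions can be merged into a single extension, over a new base field, in such a way that the symplectic root numbers multiply. This uses the Godeaux--Serre construction of \'etale covers and the familiar device of moving a zero-cycle on a curve; specialisation arguments of this type go back at least to Moret-Bailly \cite{MB}.

We next treat $2$-groups. Here we work first over local fields of characteristic two, where central twists of arbitrarily large conductor separate the constituents of a character. We return to number fields by means of Deligne's theory of close local fields \cite{De84} and a theorem of Harpaz and Wittenberg \cite{HW}.

Finally, we compare each homomorphism to a group $C\rtimes P$ with its projection to $P$. We compute the resulting ratios of local root numbers and show that each of them can be isolated in a global extension. The computation rests on the local theorem of Fr\"ohlich and Queyrut, as do the related calculations of Rohrlich \cite{Ro96} and Bisatt \cite{Bis}.

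\section*{\large{Part I: The main result and first examples}}

In this part we state the main result and work it out for three families of groups.

For a field $F$ we write $\Omega_F$ for its absolute Galois group. All homomorphisms and representations of $\Omega_F$ are continuous and have finite image. We write $\TT$ for the group of complex numbers of absolute value one.

\section{Relations between root numbers}

\subsection{Notation}

For a finite group $G$ we write $R_G$ for the group of virtual complex characters of $G$ and $R_G^r$ for its subgroup of real valued elements. The subgroups generated by the characters of orthogonal and of symplectic representations are denoted by $R^o_G$ and $R_G^s$, and $\Sp(G)$ is the set of irreducible symplectic characters.

The group $R_G^s$ is generated by $\Sp(G)$ and the characters $\rho+\overline\rho$. One has $R_G^r=R_G^o+R_G^s$, and an element of $R_G^r$ lies in $R_G^o$ if and only if each member of $\Sp(G)$ occurs in it with even multiplicity. Constituents are always counted with multiplicity.

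A number field $K$ and a homomorphism $\phi\colon\Omega_K\to G$ give a homomorphism
\[ w_\phi\colon R_G\to\TT,\qquad \theta\mapsto W(\theta\circ\phi). \]
By \cite{FQ} it is trivial on $R_G^o$, and so it maps $R_G^r$ to $\{\pm1\}$. We are concerned with the set
\[ \calW(G):=\{w_\phi : K \text{ is a number field and } \phi\colon\Omega_K\to G\text{ is surjective}\}. \]

\subsection{The parity conditions}

\subsubsection{} We begin with the condition for $2$-groups.

\begin{definition}
Let $P$ be a finite $2$-group. An element $\theta$ of $R_P^r$ is \emph{balanced} if $\sum_{\chi\in O}\langle\theta,\chi\rangle$ is even for every orbit $O$ of $\Omega_{\QQ(\sqrt2)}$ on $\Sp(P)$.
\end{definition}

\subsubsection{} The remaining conditions are indexed by group-theoretic models of decomposition groups.

\begin{definition}
A \emph{local datum} in $G$ is a tuple $\Delta=(q,C,P,N,f)$ in which $q>1$ is a power of a prime $p$, $C$ is a cyclic subgroup of $G$ of odd order, $P$ is a $2$-subgroup of $G$ that normalises $C$, $N$ is a normal subgroup of $P$, and $P=N\langle f\rangle$. Writing $C=C_p\times C'$ with $C_p$ the Sylow $p$-subgroup, we require that
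\begin{itemize}
\item[(i)] $N$ centralises $C'$, and $fcf^{-1}=c^q$ for all $c$ in $C'$;
\item[(ii)] if $p$ is odd, then $N$ is cyclic and $fnf^{-1}=n^q$ for all $n$ in $N$.
\end{itemize}
We call $\Delta$ \emph{special} if $C=C_p$ and $N$ does not centralise $C$.
\end{definition}

For such a datum we set $D:=CP$. For $\theta$ in $R_G^r$ we write $s_\Delta(\theta)$ for the number of irreducible symplectic constituents of $\theta|_D$ that are trivial on the normal subgroup $C_pN$.

\subsubsection{}\label{special def} Assume now that $C=C_p\neq1$, so that $p$ is odd, and write $P_0$ for the centraliser of $C$ in $P$. The group $P/P_0$ is cyclic and acts freely on the non-trivial characters of $C$. Each irreducible character of $D$ that is non-trivial on $C$ therefore has the form
\[ \chi=\ind_{C\times P_0}^D(\lambda\otimes\rho) \]
with $\lambda$ a non-trivial linear character of $C$ and $\rho$ an irreducible character of $P_0$. We say that $\chi$ has \emph{level} $j$ if $\lambda$ has order $p^j$, and that $\chi$ is \emph{small} if $\rho(1)=1$.

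Suppose that $\Delta$ is special. Let $\tau$ generate the subgroup of $N$ that contains $N\cap P_0$ with index two, so that $\tau$ inverts $C$. A small character is symplectic if and only if $\rho^\tau=\rho^{-1}$ and $\rho(\tau^2)=-1$. The quotient of two such characters $\rho$ factors through the cyclic group $P_0/(N\cap P_0)$, on which $\tau$ acts trivially, and so has order at most two. Hence there are at most two of them.

We fix one such character $\rho_0$, if any exists, and for each $j$ we fix a character $\lambda_j$ of $C$ of order $p^j$. We set $h:=[P:NP_0]$ and write $\eta$ for the quadratic character of $\FF_{q^h}^\times$. For a symplectic character $\chi=\ind(\lambda_j^a\otimes\rho)$, with $a$ prime to $p$, we define
\[ \nu(\chi):=\begin{cases} \eta(a), &\text{if } \rho=\rho_0,\\ -\eta(a), &\text{if }\rho(1)=1\text{ and }\rho\ne\rho_0,\\ -1, &\text{if }\rho(1)>1.\end{cases} \]
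(It follows from Lemmas \ref{realise} and \ref{p-part} below that this depends only on $\chi$.) For $\theta$ in $R_G^r$ we then set
\[ e_\Delta(\theta):=\prod_\chi\nu(\chi)^{\langle\theta|_D,\chi\rangle}, \]
where $\chi$ runs over the members of $\Sp(D)$ that are non-trivial on $C$.

\subsection{Statement of the main result}

We write $U_G$ for the subgroup of $R_G^r$ comprising the elements $\theta$ that satisfy all of the following conditions.
\begin{itemize}
\item[(a)] The restriction of $\theta$ to a Sylow $2$-subgroup of $G$ is balanced.
\item[(b)] The integer $s_\Delta(\theta)$ is even for every local datum $\Delta$ in $G$.
\item[(c)] One has $e_\Delta(\theta)=1$ for every special local datum $\Delta$ in $G$.
\end{itemize}
This group contains $R_G^o$. The following result will be proved in Part II.

\begin{theorem}\label{main}
For every finite group $G$ the following claims are valid.
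\begin{itemize}
\item[(i)] An element $\theta$ of $R_G$ satisfies $w(\theta)=1$ for all $w$ in $\calW(G)$ if and only if it belongs to $U_G$.
\item[(ii)] A homomorphism $R_G^r\to\{\pm1\}$ is the restriction of an element of $\calW(G)$ if and only if it is trivial on $U_G$.
\item[(iii)] The closure of $\calW(G)$ in $\Hom(R_G,\TT)$ is equal to $\Hom(R_G/U_G,\TT)$.
\end{itemize}
\end{theorem}

\begin{remark}
Given (b), condition (c) does not depend on the choice of $\rho_0$ and of the characters $\lambda_j$ (see Lemma \ref{small}). In addition, $q$ enters only through its residue class modulo $2|G|$ and through whether or not it is a square. Thus $U_G$ is determined by a finite computation with the characters of subgroups of $G$.
\end{remark}

\section{Three families of groups}

Before turning to the proof of Theorem \ref{main} we derive some explicit consequences.

\subsection{Nilpotent groups}

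\begin{coro}\label{nilpotent}
Let $G$ be nilpotent. A function $\Sp(G)\to\{\pm1\}$ is the system of symplectic root numbers of a Galois extension of number fields with group $G$ if and only if it is invariant under $\Omega_{\QQ(\sqrt2)}$. In particular, an irreducible character of $G$ has root number $1$ in every such extension if and only if it is orthogonal.
\end{coro}

\begin{proof}
In any local datum the group $P$ centralises $C$. So no datum is special, and each quotient $D/C_pN$ is abelian. Conditions (b) and (c) are therefore empty. Since restriction identifies $\Sp(G)$ with the corresponding set for the Sylow $2$-subgroup, the claims follow from Theorem \ref{main}(i) and (ii).
\end{proof}

\subsection{Quaternion groups}

Let $m>1$ be odd and let $G=B\rtimes\langle\sigma\rangle$, where $B$ is cyclic of order $m$ and $\sigma$ has order four and inverts $B$. We fix a faithful linear character $\lambda$ of $B$ and write ${\rm sgn}$ for the non-trivial character of $\langle\sigma^2\rangle$. The members of $\Sp(G)$ are the characters
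\[ \chi_{d,a}:=\ind_{B\times\langle\sigma^2\rangle}^G(\lambda^{am/d}\otimes{\rm sgn}),\qquad 1<d\mid m,\quad a\in(\ZZ/d\ZZ)^\times/\{\pm1\}. \]

\begin{coro}
The systems of symplectic root numbers that occur for this group are precisely those of the form
\[ W(\chi_{d,a})=\epsilon_d\prod_{p\mid d,\ p\equiv1\,(4)}\Bigl(\frac ap\Bigr)^{c(p,v_p(d))}, \]
where the signs $\epsilon_d$ and the exponents $c(p,j)\in\{0,1\}$ are arbitrary.
\end{coro}

\begin{proof}
Condition (a) is empty, and only data with $P$ of order four can contribute to (b) and (c).

If $N\neq1$, then $s_\Delta$ vanishes. If $N=1$, then $s_\Delta(\chi_{d,a})$ depends only on $d$. Taking $p$ prime to $|G|$ and letting $C$ run over the subgroups of $B$, one finds by M\"obius inversion that (b) holds if and only if $\sum_a\langle\theta,\chi_{d,a}\rangle$ is even for every $d$.

In a special datum one has $N=P$, and hence $q\equiv1\pmod 4$ and $h=1$. The restriction of $\eta$ to $\FF_p^\times$ is then trivial, unless $p\equiv1\pmod4$ and $q$ is an odd power of $p$, in which case it is the Legendre symbol. Letting $C$ run over the $p$-subgroups of $B$, one finds that, given (b), condition (c) says that
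\[ \prod_{v_p(d)=j}\ \prod_a\Bigl(\frac ap\Bigr)^{\langle\theta,\chi_{d,a}\rangle}=1 \]
for all $p\equiv1\pmod4$ and $j\ge1$. Now apply Theorem \ref{main}(ii).
\end{proof}

\subsection{Symplectic characters with constant root number}

\begin{coro}\label{exotic}
Let $p_1,\dots,p_k$ be distinct primes congruent to $7$ modulo $8$, with $k\ge3$. Let $G$ be the direct product of the quaternion group of order $4p_1$ and the dihedral groups of orders $2p_2,\dots,2p_k$, and let $\chi$ be a tensor product of faithful irreducible characters of the factors.

Then $\chi$ is irreducible and symplectic, and $W(\chi)=1$ for every Galois extension of number fields with group $G$.
\end{coro}

\begin{proof}
The first factor of $\chi$ is symplectic and the others are orthogonal, so $\chi$ is symplectic. We must show that it belongs to $U_G$. Condition (a) holds because the Sylow $2$-subgroups of $G$ are abelian.

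Let $\Delta$ be a local datum. If $p=2$, then $f$ centralises $C$, since $2$ has odd order modulo each $p_i$. So $D$ is abelian and there is nothing to check.

Now let $p$ be odd. The character $\chi$ is induced from a faithful linear character of the cyclic normal subgroup $A$ of order $2p_1\cdots p_k$, and $G/A\cong(\ZZ/2\ZZ)^k$. As $P$ is generated by two elements, the index $[G:AD]$ is even. Mackey's formula thus expresses $\chi|_D$ as a sum of an even number of characters, and these are Galois conjugate to one another. Hence $s_\Delta(\chi)$ is even.

If $\Delta$ is special, then $C$ has prime order and is inverted by $P$. The summands are then all equal, and so $e_\Delta(\chi)=1$.
\end{proof}

\section*{\large{Part II: The proof of the main result}}

In this part we write $U'_G$ for the group of elements $\theta$ of $R_G$ such that $w(\theta)=1$ for all $w$ in $\calW(G)$. We may and will assume that $G$ is non-trivial.

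In \S\ref{base} we prove claims (ii) and (iii) of Theorem \ref{main} with $U_G'$ in place of $U_G$. In \S\ref{two} and \S\ref{hyper} we prove that $U'_G=U_G$.

\section{Local root numbers}\label{review}

For the reader's convenience we collect the known results on local constants that we use.

\subsection{Basic properties}

Let $F$ be a local field and $\psi$ a non-trivial additive character of $F$. We write $W(V,\psi)$ for the local constant, normalised to have absolute value one, of a virtual representation $V$ of $\Omega_F$ (see \cite{De73,Tate}). Global root numbers are products of these constants. If $F$ is non-archimedean, then $a(V)$ is the exponent of the Artin conductor $\mathfrak f(V)$, $n(\psi)$ is the level of $\psi$, and $\varpi$ is a uniformiser.

\begin{itemize}
\item[(W1)] The function $W(-,\psi)$ is multiplicative, is inductive in degree zero, and is equal to $1$ on the trivial representation. One has
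\[ W(V,\psi(b\,\cdot))=\det V(b)\,W(V,\psi),\qquad W(V+\overline V,\psi)=\det V(-1). \]
For symplectic $V$ the constant is therefore a sign $W(V)$ that is independent of $\psi$.
\item[(W2)] If $U$ is unramified, then
\[ W(V\otimes U,\psi)=W(V,\psi)^{\dim U}\det U(\varpi)^{a(V)+n(\psi)\dim V}. \]
\item[(W3)] If $V$ is symplectic, over either a non-archimedean local field or a number field, then for $\omega$ in $\Omega_\QQ$ one has
\[ W(V^\omega)=W(V)\cdot\omega\bigl(\sqrt{{\rm N}\mathfrak f(V)}\bigr)/\sqrt{{\rm N}\mathfrak f(V)}. \]
This is the Galois action formula for Galois--Gauss sums in the case of trivial determinant (see \cite[\S6]{De73} and \cite[Th. 20B]{Fr83}, and compare \cite{Ro11}).
\item[(W4)] Let $\alpha$ be a character of $F^\times$ of finite order with $a(\alpha)\ge2$, and choose $\gamma$ so that $\alpha(1+x)=\psi(x/\gamma)$ whenever $2v_F(x)\ge a(\alpha)$. This determines $\gamma$ modulo principal units. If $V$ is tamely ramified, or if $a(\alpha)$ is large enough in terms of $V$, then
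\[ W(\alpha\otimes V,\psi)=W(\alpha,\psi)^{\dim V}\det V(\gamma) \]
(see \cite[4.16]{De73} and \cite[Th. 4.6]{DH}).
\item[(W5)] Let $F$ be a $p$-adic field with residue field $\FF_q$ and absolute ramification index at least $m$. Then the quotients of $\Omega_F$ and of $\Omega_{\FF_q((t))}$ by their $m$-th upper ramification subgroups are isomorphic, compatibly with inertia subgroups, Frobenius elements and symplectic root numbers (see \cite[3.5 and 3.7]{De84}).
\end{itemize}

\subsection{Conjugate-dual representations}

Let $E/E^+$ be a quadratic extension of $p$-adic fields, with non-trivial automorphism $\tau$ and associated character $\omega_{E/E^+}$ of $(E^+)^\times$. We use the terminology of \cite[\S3]{GGP}.

An irreducible representation $M$ of $\Omega_E$ with $M^\tau\cong\overline M$ is either conjugate-orthogonal or conjugate-symplectic, and its induction to $\Omega_{E^+}$ is accordingly orthogonal or symplectic. These signs multiply under tensor products. The restriction of $\det M$ to $(E^+)^\times$ is trivial in the first case and is $\omega_{E/E^+}^{\dim M}$ in the second. For linear characters this restriction determines the sign.

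If $\psi$ is trivial on $E^+$, then the theorems of Fr\"ohlich--Queyrut and Deligne give
\begin{equation}\label{co}
W(M,\psi)=1\quad\text{for conjugate-orthogonal }M
\end{equation}
(see \cite[\S5]{GGP}). If, in addition, $E/E^+$ is unramified, then the unramified quadratic character of $E^\times$ is conjugate-symplectic. In this case (\ref{co}) and (W2) imply that
\begin{equation}\label{cs}
W(M,\psi)=(-1)^{a(M)+n(\psi)\dim M}\quad\text{for conjugate-symplectic }M.
\end{equation}

\section{Changing the base field}\label{base}

\subsection{Products}

The next result allows us both to multiply root numbers and to dispense with surjectivity.

\begin{prop}\label{merge}
For $1\le i\le r$ let $K_i$ be a number field and $\phi_i\colon\Omega_{K_i}\to G$ a homomorphism. Then there exists $w$ in $\calW(G)$ such that, for every $\theta$ in $R_G$, the quotient $w(\theta)/\prod_iw_{\phi_i}(\theta)$ is a root of unity, and is equal to $1$ if $\theta$ belongs to $R_G^r$.
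\end{prop}

\begin{proof}
Set $V:=\QQ[G]^{\oplus2}$ and $d:=\dim\PP(V)$. The open subset $U$ of $\PP(V)$ on which $G$ acts freely has complement of codimension at least two.

By Hilbert's Theorem 90, the twist $U_i$ of $U_{K_i}$ by $\phi_i$ is an open subset of a projective space over $K_i$. Its Weil restriction to $\QQ$ thus has dense rational points, and it dominates the Weil restriction of $(U/G)_{K_i}$. We can therefore choose points in the sets $U_i(K_i)$ whose images in $U/G$, together with all their conjugates over $\QQ$, are distinct. This gives distinct closed points $x_i$ of $U/G$ such that $x_i$ has residue field $K_i$ and the fibre of $U\to U/G$ over $x_i$ is the torsor defined by $\phi_i$.

By the Bertini theorem of \cite{AK}, a general intersection of $d-1$ hypersurfaces of large degree in $\PP(V)/G$ that pass through the points $x_i$ is a smooth projective curve $X$ contained in $U/G$. Its preimage $Y$ in $\PP(V)$ is an intersection of $d-1$ ample divisors and so is geometrically connected. Thus $\pi\colon Y\to X$ is an \'etale $G$-cover of smooth, projective, geometrically connected curves over $\QQ$.

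For each $g\ne1$, the hyperplanes of $\PP(V)$ that contain both $y$ and $gy$ for some geometric point $y$ of $Y$ form a proper closed subset of the dual space. Hence $\pi$ maps a general hyperplane section of $Y$ isomorphically onto a reduced divisor of $X$, and $\pi$ has a section over this divisor. By adding enough divisors of this kind to $\sum_ix_i$ we obtain a reduced divisor $Z$ without base points such that $\pi$ is a trivial torsor over each point of $Z$ other than the $x_i$. We choose a morphism $t\colon X\to\PP^1$ with $t^{-1}(0)=Z$.

Let $S$ be a finite set of places of $\QQ$, containing $\infty$, such that $\pi$ extends to an \'etale $G$-cover of proper schemes over the ring of $S$-integers and the residue fields of $Z$ are unramified outside $S$. By Hilbert's irreducibility theorem with weak approximation \cite[Ch. 3]{SeT}, there is a rational number $b$, as close as we wish to $0$ at each place of $S$, such that the fibre $Y_b$ of $t\circ\pi$ is the spectrum of a field $L$. Set $K:=L^G$. Then $L/K$ is Galois with group $G$ and unramified outside $S$. Let $w$ be the associated element of $\calW(G)$.

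By Krasner's Lemma, for each $\ell$ in $S$ the fibres $Y_b$ and $Y_0$ are $G$-equivariantly isomorphic over $\QQ_\ell$. We compute local constants with respect to the standard additive characters, which factor through the trace to $\QQ_\ell$. The places above $S$ then contribute equally to $w(\theta)$ and to $\prod_iw_{\phi_i}(\theta)$, since trivial torsors contribute $1$.

By (W2), every other place contributes $1$ to $w_{\phi_i}(\theta)$, and contributes a value of $\det\theta$ to $w(\theta)$. The quotient is therefore a root of unity, and is $1$ for $\theta$ in $R_G^s$. Since it is also $1$ on $R_G^o$, the proof is complete.
\end{proof}

In particular, if $\theta$ belongs to $U'_G\cap R_G^r$, then $w_\phi(\theta)=1$ for \emph{every} homomorphism $\phi\colon\Omega_K\to G$.

\subsection{Powers}

\begin{lemma}\label{powers}
For each $w$ in $\calW(G)$ there is a natural number $M$ such that $w^n$ belongs to $\calW(G)$ for all natural numbers $n\equiv1\pmod M$.
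\end{lemma}

\begin{proof}
Let $w$ arise from $L/K$. We choose a multiple $M$ of $8|G|$ so that every natural number $n\equiv1\pmod M$ is the square of a unit at each finite place that ramifies in $L/K$, and generates an ideal with trivial Artin symbol in $G^{\rm ab}$.

For such an $n$ we choose $b$ in $\calO_K$ with $b\calO_K=\mathfrak q\prod_{\mathfrak p\mid n}\mathfrak p$, where $\mathfrak q$ is a prime that does not divide $n$ and is unramified in $L$. The field $K':=K(b^{1/n})$ is totally ramified at $\mathfrak q$ and so is linearly disjoint from $L$. Since $x^n-b$ is Eisenstein at each prime dividing $nb$, the discriminant of $K'/K$ is $n^nb^{n-1}\calO_K$. This ideal has trivial Artin symbol in $G^{\rm ab}$.

Let $\pi$ be the permutation representation of $\Omega_K$ attached to $K'$. The root number of $\theta$ for $LK'/K'$ is $W(\theta\otimes\pi)$. At each finite place $v$ either $\theta$ or $\pi$ is unramified, and so (W2) gives
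\[ W_v(\theta\otimes\pi)=W_v(\theta)^n\,W_v(\pi)^{\theta(1)}\det\theta(\varpi_v)^{a_v(\pi)}\det\pi(\varpi_v)^{a_v(\theta)}. \]
The last factor is $1$, since $\det\pi$ is the character of $K(\sqrt n)/K$. The product over $v$ of the third factor is $1$ by the previous paragraph.

At a real place $\pi$ is the sum of the trivial representation and $(n-1)/2$ regular representations. Since archimedean root numbers are fourth roots of unity and $n\equiv1\pmod8$, one has $W_v(\theta\otimes\pi)=W_v(\theta)^n$ and $W_v(\pi)=1$ at each archimedean place.

As $W(\pi)=1$, it follows that $W(\theta\otimes\pi)=w(\theta)^n$.
\end{proof}

\subsection{Non-real characters}

\begin{lemma}\label{generic}
For each $w$ in $\calW(G)$ there exists $w'$ in $\calW(G)$ that agrees with $w$ on $R_G^r$ and is such that $w'(\theta)$ is a root of unity only if $\theta$ belongs to $R_G^r$.
\end{lemma}

\begin{proof}
The values of $w$ are algebraic numbers that are units outside a finite set of primes. For the cyclic subgroups $Z$ of $G$ we choose distinct odd primes $p_Z\equiv1\pmod{|Z|}$ outside this set, and surjections $\phi_Z\colon\Gal(\QQ(\mu_{p_Z})/\QQ)\to Z$. We obtain $w'$ by applying Proposition \ref{merge} to a homomorphism that gives $w$ together with two copies of each $\phi_Z$. It agrees with $w$ on $R_G^r$.

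Suppose that $w'(\theta)$ is a root of unity but $\theta$ is not real valued. Choose $g$ of least order $n$ such that $\theta(g)$ is not real, and set $Z:=\langle g\rangle$. Then $w_{\phi_Z}(\theta)$ is a unit at each prime above $p_Z$, since this is true of all the other factors of $w'(\theta)$.

Write $m_a$ for the multiplicity in $\theta|_Z$ of the character $g\mapsto e^{2\pi ia/n}$. By Stickelberger's factorisation of Gauss sums, one has
\[ \sum_{a=1}^{n-1}m_a\Bigl(\Bigl\{\frac{ta}n\Bigr\}-\frac12\Bigr)=0 \]
for all $t$ in $(\ZZ/n\ZZ)^\times$, where the braces denote the fractional part. Set $u(j):=\theta(g^j)-\theta(g^{-j})$. By Fourier inversion on $Z$, these equalities are equivalent to
\[ \sum_{j=1}^{n-1}u(j)\cot(\pi jt/n)=0\quad\text{for all }t\in(\ZZ/n\ZZ)^\times. \]

The function $u$ is odd and, by the choice of $g$, is supported on $(\ZZ/n\ZZ)^\times$. For each odd Dirichlet character $\xi$ modulo $n$ one has
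\[ \sum_j\xi(j)\cot(\pi j/n)=\frac{2n}\pi L(1,\xi)\ne0. \]
All Fourier coefficients of $u$ on $(\ZZ/n\ZZ)^\times$ therefore vanish. This contradicts the fact that $u(1)\ne0$.
\end{proof}

\begin{coro}\label{range}
The group $U_G'$ is contained in $R_G^r$, and claims (ii) and (iii) of Theorem \ref{main} are valid with $U'_G$ in place of $U_G$.
\end{coro}

\begin{proof}
The inclusion follows from Lemma \ref{generic}.

By Proposition \ref{merge}, the restrictions to $R_G^r$ of the elements of $\calW(G)$ form a subgroup of the finite group $\Hom(R_G^r/R_G^o,\{\pm1\})$. Its annihilator is $U'_G/R_G^o$, and so (ii) follows by duality.

For $w'$ as in Lemma \ref{generic} and any natural number $M$, the kernel of $(w')^M$ is $R_G^r$. The positive powers of $(w')^M$ are therefore dense in $\Hom(R_G/R_G^r,\TT)$. By Lemma \ref{powers}, the closure of $\calW(G)$ thus contains every homomorphism that agrees with $w$ on $R^r_G$. Together with (ii), this proves (iii).
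\end{proof}

\section{Groups of $2$-power order}\label{two}

In this section we prove the following result.

\begin{theorem}\label{two thm}
Let $P$ be a finite $2$-group and $\theta$ an element of $R_P^s$. Then $\theta$ is balanced if and only if $w_\phi(\theta)=1$ for every number field $K$ and every homomorphism $\phi\colon\Omega_K\to P$.
\end{theorem}

One implication is straightforward. For $\chi$ in $\Sp(P)$, formula (W3) shows that $\sqrt{{\rm N}\mathfrak f(\chi\circ\phi)}$ belongs to $\QQ(\chi)$. Since $\QQ(\chi)$ is a real subfield of $\QQ(\mu_{2^\infty})$, this square root lies in $\QQ(\sqrt2)$. By (W3) again, $w_\phi$ is constant on the orbits of $\Omega_{\QQ(\sqrt2)}$ on $\Sp(P)$. It is therefore trivial on balanced characters.

\subsection{Local fields of characteristic two}

The construction in the next result is a variant of Serre's example \cite{SeA} of a quaternion extension with odd conductor.

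\begin{lemma}\label{seed}
The group $\Omega_{\FF_2((t))}$ has a two-dimensional symplectic representation $V$ with $a(V)=5$ whose image is quaternion of order $16$. The image of $\Omega_{\FF_4((t))}$ is quaternion of order $8$.
\end{lemma}

\begin{proof}
Set $F:=\FF_2((t))$ and $E:=F(y)$ with $y^2+y=t^{-1}$. The character $\omega$ of $F^\times$ that corresponds to $E$ has $a(\omega)=2$. Writing $U^i$ for the higher unit groups, the group $F^\times/U_F^2$ embeds in $E^\times/U_E^3$ with index four. We extend $\omega$ to a character $\lambda$ of the latter group. Then $\lambda^8=1$ and, as $U_F^1\subseteq U_E^2$, one has $a(\lambda)=3$.

The induced representation $V$ of $\lambda$ has trivial determinant and $a(V)=2+3=5$. A reducible representation of dimension two and trivial determinant has even conductor exponent. Hence $V$ is irreducible over every unramified extension of $F$, and its image over such a field is a non-abelian $2$-subgroup of $\SL_2(\CC)$, that is, a quaternion group.

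The image of $\Omega_F$ has order at most $16$. By (W3) the character of $V$ is not rational, so the order is exactly $16$. Since $U_E^0/U_E^3$ has order four, the image of inertia has order at most $8$. It therefore has index two, and it coincides with the image of $\Omega_{\FF_4((t))}$.
\end{proof}

The group-theoretic reduction in the next proof is that of Roquette \cite{Roq}.

\begin{prop}\label{char two}
Let $P$ be a finite $2$-group and $\theta$ an element of $R_P^s$. Suppose that $W(\theta\circ\phi)=1$ for all homomorphisms $\phi\colon\Omega_{\FF_q((t))}\to P$ with $q\in\{2,4\}$. Then $\theta$ is balanced.
\end{prop}

\begin{proof}
We argue by induction on $|P|$, and may assume that $P\ne1$. Let $Z$ be the group of central elements of $P$ of order at most two.

For $z\neq1$ in $Z$ write $\theta=\theta^++\theta^-$, where $z$ acts as $\pm1$ on the constituents of $\theta^\pm$. Both summands lie in $R_P^s$. The field $\FF_q((t))$ has quadratic characters $\alpha$ of arbitrarily large conductor, and we regard these as homomorphisms to $\langle z\rangle$. Since $W(\alpha,\psi)^2=\alpha(-1)=1$, formula (W4) shows that for large $a(\alpha)$ one has
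\[ 1=W(\theta\circ(\phi\alpha))=W(\theta^+\circ\phi)\,W(\alpha\otimes(\theta^-\circ\phi))=W(\theta^+\circ\phi). \]
So $\theta^+$ and $\theta^-$ both satisfy the hypothesis. We may therefore assume that $Z$ acts on all constituents of $\theta$ through a single character $\xi$.

The maximal pro-$2$ quotient of $\Omega_{\FF_q((t))}$ is free, and so every homomorphism to $P/\ker\xi$ lifts to $P$. If $\ker\xi\ne1$ we conclude by induction. Thus we may assume that $Z=\langle z\rangle$ has order two and that $z$ acts as $-1$.

Suppose that $P$ has a normal subgroup isomorphic to $(\ZZ/2\ZZ)^2$. It has the form $\langle z,y\rangle$, its centraliser $P_1$ has index two, and the elements outside $P_1$ interchange $y$ and $yz$. Induction is a bijection from the irreducible characters of $P_1$ on which $(z,y)$ acts as $(-1,1)$ to the irreducible characters of $P$ on which $z$ acts as $-1$. Its inverse takes the part fixed by $y$. This bijection commutes with $\Omega_\QQ$ and preserves both orthogonal and symplectic type. By induction $\theta|_{P_1}$ is balanced, and hence so are its $y$-fixed part and $\theta$.

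If there is no such subgroup, then $P$ is cyclic, dihedral, semidihedral or quaternion \cite[Th. 5.4.10]{Gor}, and $\Sp(P)$ is empty except in the last case. We note that characters $\rho+\overline\rho$ have local root number $1$ in characteristic two. Also, by (W2), twisting the representation of Lemma \ref{seed} by the unramified quadratic character changes its root number, over either field.

If $P$ is quaternion of order $8$, its unique symplectic irreducible character thus takes the root number $-1$ for some $\phi$. It must therefore occur in $\theta$ with even multiplicity.

If $P$ is quaternion of order at least $16$, then $\Sp(P)$ has two orbits under $\Omega_{\QQ(\sqrt2)}$. The members of these orbits restrict respectively to the two symplectic irreducible characters $\chi$ and $\chi'$ of a quaternion subgroup of order $16$. By (W3), the homomorphism of Lemma \ref{seed} and its unramified twist give the pair $(W(\chi),W(\chi'))$ the values $(1,-1)$ and $(-1,1)$, in some order. Hence the total multiplicity in $\theta$ of each orbit is even.
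\end{proof}

\subsection{Passage to number fields}

To complete the proof of Theorem \ref{two thm} we assume that $\theta$ is not balanced. By Proposition \ref{char two} there is a homomorphism $\phi\colon\Omega_{\FF_q((t))}\to P$, with $q\in\{2,4\}$, such that $W(\theta\circ\phi)=-1$.

Let $\tilde P\to P$ be a Schur cover. Then $\tilde P$ is a $2$-group and inflation $H^2(P,\QQ/\ZZ)\to H^2(\tilde P,\QQ/\ZZ)$ is zero. We lift $\phi$ to $\tilde P$.

Let $K$ be the field of $(q-1)2^k$-th roots of unity, where $2^k$ is a large multiple of $2|\tilde P|$. It has a unique $2$-adic place $v$, with residue field $\FF_q$ and ramification index $2^{k-1}$. By (W5) we obtain a homomorphism $\tilde\phi_v\colon\Omega_{K_v}\to\tilde P$ whose projection $\phi_v$ to $P$ satisfies $W(\theta\circ\phi_v)=-1$.

By Lemma \ref{grunwald} below there is a homomorphism $\Phi\colon\Omega_K\to P$ whose restriction at $v$ is conjugate to $\phi_v$. The archimedean places of $K$ are complex and contribute $1$ to $w_\Phi(\theta)$. At an odd place the residue cardinality is congruent to $1$ modulo $|P|$, so the local image of $\Phi$ is abelian. The restriction of $\theta$ to this image has the form $\rho+\overline\rho$, and its root number $\det\rho(-1)$ is $1$ because $-1$ is a $|P|$-th power in $K$.

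Hence $w_\Phi(\theta)=-1$, and this proves Theorem \ref{two thm}.

\begin{lemma}\label{grunwald}
With the above notation, $\phi_v$ is conjugate to the restriction of a homomorphism $\Omega_K\to P$.
\end{lemma}

\begin{proof}
Choose embeddings $P\subset\SL_n(K)$ and $\tilde P\subset\SL_{n'}(K)$, and set
\[ X:=\SL_n/P,\qquad H:=\SL_n\times\SL_{n'},\qquad \tilde X:=H/\tilde P, \]
where $\tilde P$ is embedded diagonally. Since $H^1(K_v,H)$ is trivial, there is a point $\tilde x_v$ of $\tilde X(K_v)$ whose fibre in $H$ is the torsor defined by $\tilde\phi_v$. Its image $x_v$ in $X(K_v)$ corresponds to $\phi_v$, as do all nearby points. So it suffices to approximate $x_v$ by a point of $X(K)$.

Let $X^c$ be a smooth compactification of $X$. Since the constant group $P$ is supersolvable, Harpaz and Wittenberg \cite[Th. B]{HW} have proved that $X^c(K)$ is dense in the set of adelic points orthogonal to $\Br(X^c)$. We apply this to the adelic point that is $x_v$ at $v$ and is the base point of $X$ elsewhere. It is then enough to show that the pullback $\tilde b$ to $\tilde X$ of any element of $\Br(X^c)$ comes from $\Br(K)$.

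Over an algebraic closure, the varieties $\SL_n$ and $H$ have trivial Picard and Brauer groups and only constant units. The geometric Brauer groups of $X$ and $\tilde X$ are thus $H^2(P,\QQ/\ZZ)$ and $H^2(\tilde P,\QQ/\ZZ)$, and the geometric Picard group of $\tilde X$ is $\Hom(\tilde P,\mu_{2^k})$.

By the choice of $\tilde P$, the class $\tilde b$ is geometrically trivial. Modulo $\Br(K)$ it is therefore determined by an element $\beta$ of
\[ H^1(K,\Hom(\tilde P,\mu_{2^k}))=\Hom(\Omega_K,\Hom(\tilde P,\mu_{2^k})). \]
We conclude by a standard argument (compare \cite{CT}). For each cyclic subgroup $Z$ of $\tilde P$ the variety $H/Z$ is stably birational to a quotient by $Z$ of a linear representation, and so is stably rational since $K$ contains $\mu_{2^k}$. The pullback of $\tilde b$ to $H/Z$ is unramified and hence constant. Thus every value of $\beta$ is trivial on every cyclic subgroup of $\tilde P$, and so $\beta=0$.
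\end{proof}

\section{Hyperelementary groups}\label{hyper}

\subsection{The local ratio}\label{ratio}

Let $D=C\rtimes P$ with $C$ cyclic of odd order and $P$ a $2$-group. For a homomorphism $\phi$ with values in $D$ we write $\phi_0$ for its composite with the projection $D\to P\subseteq D$. If $F$ is a local field, $\phi$ is defined on $\Omega_F$ and $\theta$ belongs to $R_D^s$, then we set
\[ r(\theta,\phi):=W(\theta\circ\phi)/W(\theta\circ\phi_0). \]

Conjugating $\phi$ by an element of $C$ does not change this sign. After such a conjugation, and after shrinking $C$ and $P$, we may assume that $\phi$ is surjective.

For any character $\rho$ of $D$, the determinants of $\rho\circ\phi$ and $\rho\circ\phi_0$ differ by a character of odd order. Hence (W1) gives $r(\rho+\overline\rho,\phi)=1$. So $r(\theta,\phi)$ depends only on the irreducible symplectic constituents of $\theta$. In particular, it is $1$ if $\phi$ has abelian image.

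Finally, $D$ is the direct product of the group $C^P$ of fixed points and $[C,P]P$, and no irreducible character that is non-trivial on $C^P$ is real. Thus $r(\theta,\phi)$ is unchanged if we compose $\phi$ with the projection onto $[C,P]P$.

We say that a surjection $\phi\colon\Omega_F\to CP$ \emph{realises} a local datum $(q,C,P,N,f)$ if $F$ is a $p$-adic field with residue field $\FF_q$, the image of inertia is $CN$, and $f$ is the image of an arithmetic Frobenius element.

\begin{lemma}\label{realise}\
\begin{itemize}
\item[(i)] If $F$ is $p$-adic and $C^P=1$, then every surjection $\Omega_F\to C\rtimes P$ realises a local datum.
\item[(ii)] Every local datum has a realisation.
\end{itemize}
\end{lemma}

\begin{proof}
In claim (i) the group $C=[C,P]$ lies in the image of inertia, which is therefore $CN$ for a normal subgroup $N$ of $P$. The image of wild inertia is $C_p$ if $p$ is odd and is $N$ if $p=2$. The required relations follow from the structure of tame Galois groups.

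For claim (ii) we first construct $\phi_0$. If $p$ is odd, it exists by the presentation of the tame Galois group. If $p=2$, then the maximal pro-$2$ quotient of $\Omega_{\FF_q((t))}$ is free on a Frobenius element and infinitely many elements of inertia. We send the first to $f$, finitely many of the others to generators of $N$, and the rest to $1$. We then pass to a $2$-adic field $F$ by (W5).

Let $F'$ be the fixed field of $\ker\phi_0$. Lifts of $\phi_0$ to $CP$ are given by cocycles with values in $C$, so we need a class in $H^1(F,C)=\Hom(\Omega_{F'},C)^P$ that maps the inertia subgroup of $\Omega_{F'}$ onto $C$.

The module $C'$ is isomorphic to $\mu_{|C'|}$, and for this component we take the Kummer class of a uniformiser of $F$. If $C_p\ne1$, then $|P|$ is prime to $p$ and $P$ acts on $C_p$ through a character with values in $\mu_{p-1}\subset\ZZ_p^\times$. By the normal basis theorem, the corresponding eigenspace of the principal units of $F'$ has positive rank and so surjects onto $C_p$. This surjection extends $P$-equivariantly to $(F')^\times$, and local class field theory gives the required class.
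\end{proof}

\subsection{Computation of the ratio}

We fix a realisation $\phi$ of a local datum $\Delta=(q,C,P,N,f)$ in $G$, and set $D:=CP$.

\subsubsection{} Let $\chi$ in $\Sp(D)$ be non-trivial on $C$. Then $\chi=\ind_{CP_\lambda}^D(\lambda\otimes\rho)$, where $\lambda$ is a non-trivial character of $C$ with stabiliser $P_\lambda$, extended trivially to $P_\lambda$, and $\rho$ is an irreducible character of $P_\lambda$.

Since $\chi$ is real, the stabiliser $P^+$ of $\{\lambda,\lambda^{-1}\}$ contains $P_\lambda$ with index two. Let $E/E^+$ be the quadratic extension that corresponds to $CP_\lambda\subset CP^+$. The induction of $\lambda\otimes\rho$ to $CP^+$ is irreducible and symplectic, and so $\lambda\otimes\rho$ is conjugate-symplectic. Each power of $\lambda$ has odd order and so is conjugate-orthogonal. Hence $\rho$ is conjugate-symplectic.

Since $\chi|_P=\ind_{P_\lambda}^P\rho$, inductivity in degree zero gives
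\begin{equation}\label{r}
r(\chi,\phi)=W(\lambda\otimes\rho,\psi)/W(\rho,\psi),
\end{equation}
where $\psi$ factors through $\Tr_{E/F}$. Let $\delta$ in $E^\times$ have trace zero in $E^+$. Then $\delta^2$ lies in $E^+$, and so $\lambda(\delta)=1$. Replacing $\psi$ by $\psi(\delta\,\cdot)$, we may therefore assume in (\ref{r}) that $\psi$ is trivial on $E^+$.

Write $\lambda=\lambda_p\lambda'$ according to $C=C_p\times C'$, and suppose that $\lambda_p\ne1$. Then $p$ is odd, $\lambda_p$ is wildly ramified and $\lambda'\otimes\rho$ is tamely ramified. Let $\gamma(\lambda_p)$ be the element attached to $\lambda_p$ in (W4). The non-trivial automorphism of $E/E^+$ inverts both $\lambda_p$ and $\psi$, and so fixes $\gamma(\lambda_p)$ modulo principal units. As $p$ is odd, we can choose a representative of this class in $E^+$. Then (W4) and (\ref{co}) give
\begin{equation}\label{wild}
W(\lambda\otimes\rho,\psi)=\omega_{E/E^+}(\gamma(\lambda_p))^{\rho(1)}=W(\lambda_p\otimes\rho,\psi).
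\end{equation}

\begin{lemma}\label{tame part}
Let $\phi'$ be the composite of $\phi$ with the projection $D\to C_pP$, so that $\phi'$ realises $(q,C_p,P,N,f)$. Then for all $\theta$ in $R_D^s$ one has
\[ r(\theta,\phi)=(-1)^{s_\Delta(\theta)}\,r(\theta,\phi'). \]
\end{lemma}

\begin{proof}
It suffices to consider a character $\chi$ as above, since both sides are $1$ on characters $\rho+\overline\rho$ and on members of $\Sp(D)$ that are trivial on $C$.

If $\lambda_p\ne1$, then $s_\Delta(\chi)=0$ and $\chi\circ\phi'$ is induced from $\lambda_p\otimes\rho$. The claim then follows from (\ref{wild}).

If $\lambda_p=1$, then $r(\chi,\phi')=1$. In this case $N\subseteq P_\lambda$, so $E/F$ is unramified. The representations $\lambda\otimes\rho$ and $\rho$ have the same Swan conductor, and the first has no inertia invariants. So (\ref{cs}) and (\ref{r}) give
\[ r(\chi,\phi)=(-1)^{a(\lambda\otimes\rho)-a(\rho)}=(-1)^{\dim\rho^N}. \]
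As $\rho$ is irreducible and $P_\lambda/N$ is cyclic, $\dim\rho^N$ is $1$ if $\chi$ is trivial on $N$ and is $0$ otherwise. It is therefore equal to $s_\Delta(\chi)$.
\end{proof}

\subsubsection{} In the next two results we assume that $C=C_p\ne1$ and use the notation of \S\ref{special def}. Here $P_\lambda=P_0$, so that $E/E^+$ and $\psi$ do not depend on $\chi$.

\begin{lemma}\label{p-part}
There are signs $c_j$ such that the following claims are valid for each $\chi=\ind(\lambda\otimes\rho)$ in $\Sp(D)$ of level $j\geq 1$.
\begin{itemize}
\item[(i)] If $\Delta$ is not special, then $r(\chi,\phi)=c_j^{\rho(1)}(-1)^{\dim\rho^N}$.
\item[(ii)] If $\Delta$ is special, then $r(\chi,\phi)=c_j^{\rho(1)}\nu(\chi)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the extension $E/F$ is unramified. One has $a(\lambda\otimes\rho)=\rho(1)a(\lambda)$ and $a(\rho)=\rho(1)-\dim\rho^N$. Since $a(\lambda)$ depends only on $j$, the claim follows from (\ref{cs}) with $c_j=(-1)^{a(\lambda)-1}$.

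In case (ii) the extension $E/E^+$ is ramified. By (\ref{r}) and (\ref{wild}),
\[ r(\chi,\phi)=\omega_{E/E^+}(\gamma(\lambda))^{\rho(1)}\,W(\rho,\psi)^{-1}. \]
For each integer $i$ one has $\mathfrak p_E^{2i}=\mathfrak p_{E^+}^i+\mathfrak p_E^{2i+1}$. Since $\psi$ is trivial on $E^+$, it follows that $n(\psi)$ is even.

Suppose first that $\rho(1)=1$. One has $\gamma(\lambda_j^a)\equiv a^{-1}\gamma(\lambda_j)$ modulo principal units. The residue field of $E^+$ has $q^h$ elements, so $\omega_{E/E^+}(a)=\eta(a)$. If $\rho\ne\rho_0$, then $\rho/\rho_0$ is the unramified quadratic character of $E^\times$. As $a(\rho_0)=1$, formula (W2) then gives $W(\rho,\psi)=-W(\rho_0,\psi)$. This proves the claim with $c_j=\omega_{E/E^+}(\gamma(\lambda_j))W(\rho_0,\psi)^{-1}$.

Now suppose that $\rho(1)>1$. Then $\rho(1)$ is even, and we must show that $W(\rho,\psi)=-1$. Since $\rho$ is tame and irreducible, it is induced from a tame character $\mu$ of the unramified extension $E'$ of $E$ of degree $\rho(1)$. The conjugates of $\mu$ under $\Gal(E'/E)$ have distinct restrictions to the units.

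The extension $E'/E^+$ is abelian. As $\rho$ is conjugate-dual, there is an element $g$ of $\Gal(E'/E^+)$, non-trivial on $E$, with $\mu^g=\mu^{-1}$. Then $g^2$ lies in $\Gal(E'/E)$ and fixes $\mu$, so $g^2=1$. If $g$ were in the inertia subgroup, then $\mu$ would have order at most two on the units, and its conjugates would agree there. Hence $E'$ is an unramified quadratic extension of the fixed field $E''$ of $g$.

With respect to $E'/E''$ the restriction of $\lambda$ is conjugate-orthogonal. So $\mu$ is conjugate-symplectic, since otherwise the character $\chi$, which is induced from $\lambda\mu$, would be orthogonal. The character $\psi':=\psi\circ\Tr_{E'/E}$ is trivial on $E''$ and has even level. Thus (\ref{cs}) gives $W(\mu,\psi')=-1$.

Finally, (W2) gives $W(\ind_{\Omega_{E'}}^{\Omega_E}1,\psi)=(-1)^{n(\psi)}=1$. Inductivity in degree zero now shows that $W(\rho,\psi)=W(\mu,\psi')=-1$.
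\end{proof}

\begin{lemma}\label{small}
Let $\theta$ in $R_G^s$ satisfy condition (b). Then for each $j\geq 1$ the number $t_j$ of small symplectic constituents of $\theta|_D$ of level $j$ is even. In addition, $r(\theta,\phi)=e_\Delta(\theta)$ if $\Delta$ is special, and $r(\theta,\phi)=1$ otherwise.
\end{lemma}

\begin{proof}
Let $g$ in $P$ generate $P/P_0$, and let $B$ be a subgroup of $C$. By Dirichlet's theorem there is an odd prime $\ell\nmid|G|$ such that $\Delta_B:=(\ell,B,\langle g\rangle,1,g)$ is a local datum.

Let $\chi$ belong to $\Sp(D)$. If $\chi$ is trivial on $B$, then $s_{\Delta_B}(\chi)=0$. If not, then $\chi=\ind(\lambda\otimes\rho)$ restricts to $B\langle g\rangle$ as a sum of $\rho(1)$ irreducible characters, each of degree $[P:P_0]$. As this restriction is symplectic, an even number of these characters are not symplectic, and so $s_{\Delta_B}(\chi)\equiv\rho(1)\pmod2$.

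Since $\rho(1)$ is a power of two, $s_{\Delta_B}(\theta)$ is congruent modulo $2$ to the sum of the $t_j$ over those $j$ for which the characters of order $p^j$ are non-trivial on $B$. Letting $B$ vary, we deduce that each $t_j$ is even.

The signs $c_j$ in Lemma \ref{p-part} therefore cancel in $r(\theta,\phi)$. This gives the claim for special $\Delta$.

If $\Delta$ is not special, then $CN$ is cyclic. We choose an odd prime $\ell\nmid|G|$ such that $f$ acts on $CN$ as the $\ell$-th power map. Then $\Delta':=(\ell,C,P,N,f)$ is a local datum, and Lemma \ref{p-part}(i) gives $r(\theta,\phi)=(-1)^{s_{\Delta'}(\theta)}=1$.
\end{proof}

\subsection{Isolating a local ratio}

\begin{prop}\label{isolate}
Let $\phi\colon\Omega_F\to D=CP$ realise a local datum. Then there are a number field $K$ and a homomorphism $\Phi\colon\Omega_K\to D$ such that $w_\Phi(\theta)/w_{\Phi_0}(\theta)=r(\theta,\phi)$ for all $\theta$ in $R_D^s$.
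\end{prop}

\begin{proof}
Let $F'$ be the fixed field of $\ker\phi_0$. We choose a number field $L$ that is dense in $F'$ and stable under $P$, and set $K:=L^P$. Then $K$ has a place $v$ with $K_v=F$ and $L\otimes_KK_v=F'$, and $\phi_0$ extends to a homomorphism $\Phi_0\colon\Omega_K\to P$. The lift $\phi$ defines a class $c_v$ in $H^1(K_v,C)$.

Let $S$ consist of $v$ and the finite places that ramify in $L/K$. The set $\Sigma$ of places of $L$ that lie above places that split completely in $L/K$ has density one. By Lemma \ref{GW} below there is a homomorphism $\alpha\colon\Omega_L\to C$ that is equal to the restriction of $c_v$ at the place above $v$, is trivial at the other places above $S$, and is otherwise unramified outside $\Sigma$.

Let $\Phi$ be a lift of $\Phi_0$ that corresponds to the class $|P|^{-1}{\rm cor}_{L/K}(\alpha)$ in $H^1(K,C)$. This class localises to $c_v$ at $v$ and to zero at the other places of $S$. The local ratio of $\Phi$ is thus $r(\theta,\phi)$ at $v$ and is $1$ at the other places of $S$.

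At a finite place outside $S$, either $L/K$ splits completely or $\Phi$ is unramified. At such places, and at archimedean places, the local image of $\Phi$ is abelian and so the local ratio is $1$. Taking the product over all places proves the result.
\end{proof}

The following form of the Grunwald--Wang theorem is well known, and we include the short proof.

\begin{lemma}\label{GW}
Let $L$ be a number field, $T$ a finite set of finite places of $L$, $\Sigma$ a set of finite places of Dirichlet density one, and $n$ an odd natural number. Then any family of characters $L_u^\times\to\ZZ/n\ZZ$ with $u$ in $T$ is induced by an idele class character with values in $\ZZ/n\ZZ$ that is unramified outside $T\cup\Sigma$.
\end{lemma}

\begin{proof}
Write $C_L$ for the idele class group. By Pontryagin duality it suffices to show that the homomorphism of compact groups
\[ \prod_{u\in T}L_u^\times/n\ \times\prod_{u\notin T\cup\Sigma,\ u\nmid\infty}\calO_u^\times/n\longrightarrow C_L/n \]
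is injective. An element of the kernel is represented by an idele $by^n$, where $b$ is an element of $L^\times$ that is an $n$-th power at each place of $\Sigma\setminus T$.

Let $m$ be a prime power dividing $n$. By Chebotarev's theorem $b$ is an $m$-th power in $L(\mu_m)$. As $m$ is odd, $H^1(L(\mu_m)/L,\mu_m)$ vanishes, and so $b$ is an $m$-th power in $L$. Hence $b$ is an $n$-th power, as required.
\end{proof}

\subsection{Completion of the proof}

By Corollary \ref{range} it remains to show that $U_G=U'_G$. Both groups lie between $R_G^o$ and $R_G^r$, so it suffices to consider an element $\theta$ of $R_G^s$.

Suppose first that $\theta$ belongs to $U_G'$. By Proposition \ref{merge} one has $w_\Phi(\theta)=1$ for every homomorphism $\Phi\colon\Omega_K\to G$. Theorem \ref{two thm} then gives condition (a). Each local datum has a realisation by Lemma \ref{realise}(ii), and Proposition \ref{isolate} shows that $r(\theta,\phi)=1$ for every realisation $\phi$. Lemma \ref{tame part} now gives condition (b), and Lemma \ref{small} then gives condition (c).

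Suppose conversely that $\theta$ belongs to $U_G$, and let $L/K$ be a Galois extension of number fields with group $G$. By Solomon's induction theorem \cite[Th. 8.10]{Isa} there is an odd integer $m$ and a relation
\[ m\cdot1_G=\sum_Hn_H\,\ind_H^G1_H \]
with integers $n_H$, where each $H$ has the form $C\rtimes P$ with $C$ cyclic of odd order and $P$ a $2$-group. We multiply this relation by $\theta$. Since global root numbers are inductive and $W(\theta)$ is a sign, it suffices to show that $w_\Phi(\theta)=1$ for the homomorphism $\Phi\colon\Omega_{L^H}\to H$ defined by $L$.

The homomorphism $\Phi_0$ takes values in a Sylow $2$-subgroup of $G$. So condition (a) and Theorem \ref{two thm} give $w_{\Phi_0}(\theta)=1$, and $w_\Phi(\theta)$ is the product of the local ratios of $\Phi$.

The archimedean ratios are $1$. By \S\ref{ratio} and Lemma \ref{realise}(i), each of the others has the form $r(\theta,\phi)$ for a realisation $\phi$ of a local datum in $G$. By Lemmas \ref{tame part} and \ref{small}, conditions (b) and (c) imply that every such ratio is $1$. Hence $\theta$ belongs to $U_G'$.

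This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AK} A. B. Altman, S. L. Kleiman, Bertini theorems for hypersurface sections containing a subscheme, Comm. Algebra \textbf{7} (1979) 775--790.

\bibitem{Arm} J. V. Armitage, Zeta functions with a zero at $s=\frac12$, Invent. Math. \textbf{15} (1972) 199--205.

\bibitem{Bai} A. Bailleul, Chebyshev's bias in dihedral and generalized quaternion Galois groups, arXiv:2001.06671.

\bibitem{Bis} M. Bisatt, Explicit root numbers of abelian varieties, arXiv:1711.09961.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, Groupe de Brauer non ramifi\'e de quotients par un groupe fini, Proc. Amer. Math. Soc. \textbf{142} (2014) 1457--1469.

\bibitem{De73} P. Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$, in: Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 501--597.

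\bibitem{De76} P. Deligne, Les constantes locales de l'\'equation fonctionnelle de la fonction $L$ d'Artin d'une repr\'esentation orthogonale, Invent. Math. \textbf{35} (1976) 299--316.

\bibitem{De84} P. Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{DH} P. Deligne, G. Henniart, Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$, Invent. Math. \textbf{64} (1981) 89--118.

\bibitem{FJ} D. Fiorilli, F. Jouve, Distribution of Frobenius elements in families of Galois extensions, arXiv:2001.05428.

\bibitem{Fr72} A. Fr\"ohlich, Artin root numbers and normal integral bases for quaternion fields, Invent. Math. \textbf{17} (1972) 143--166.

\bibitem{Fr74} A. Fr\"ohlich, Module invariants and root numbers for quaternion fields of degree $4l^r$, Proc. Cambridge Philos. Soc. \textbf{76} (1974) 393--399.

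\bibitem{Fr83} A. Fr\"ohlich, Galois module structure of algebraic integers, Springer, 1983.

\bibitem{FQ} A. Fr\"ohlich, J. Queyrut, On the functional equation of the Artin $L$-function for characters of real representations, Invent. Math. \textbf{20} (1973) 125--138.

\bibitem{FT} A. Fr\"ohlich, M. J. Taylor, The arithmetic theory of local Galois Gauss sums for tame characters, Philos. Trans. Roy. Soc. London Ser. A \textbf{298} (1980) 141--181.

\bibitem{GGP} W. T. Gan, B. H. Gross, D. Prasad, Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups, Ast\'erisque \textbf{346} (2012) 1--109.

\bibitem{Gor} D. Gorenstein, Finite groups, second edition, Chelsea, 1980.

\bibitem{HW} Y. Harpaz, O. Wittenberg, Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse, J. Amer. Math. Soc. \textbf{33} (2020) 775--805.

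\bibitem{Isa} I. M. Isaacs, Character theory of finite groups, Academic Press, 1976.

\bibitem{MB} L. Moret-Bailly, Extensions de corps globaux \`a ramification et groupe de Galois donn\'es, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990) 273--276.

\bibitem{Ro96} D. E. Rohrlich, Galois theory, elliptic curves, and root numbers, Compositio Math. \textbf{100} (1996) 311--349.

\bibitem{Ro11} D. E. Rohrlich, Galois invariance of local root numbers, Math. Ann. \textbf{351} (2011) 979--1003.

\bibitem{Ro25} D. E. Rohrlich, Multiplicities in Mordell--Weil groups, J. Th\'eor. Nombres Bordeaux \textbf{37} (2025) 125--142.

\bibitem{Roq} P. Roquette, Realisierung von Darstellungen endlicher nilpotenter Gruppen, Arch. Math. \textbf{9} (1958) 241--250.

\bibitem{SeA} J.-P. Serre, Sur la rationalit\'e des repr\'esentations d'Artin, Ann. of Math. \textbf{72} (1960) 405--420.

\bibitem{SeT} J.-P. Serre, Topics in Galois theory, Jones and Bartlett, 1992.

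\bibitem{Tate} J. Tate, Number theoretic background, in: Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem{Tay} M. J. Taylor, On Fr\"ohlich's conjecture for rings of integers of tame extensions, Invent. Math. \textbf{63} (1981) 41--79.

\end{thebibliography}

\end{document}
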